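# Replication one slice at a time: a short proof of Roch's approximate replication theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roch proved that, in a market with stochastic liquidity and price impact, options can be approximately replicated with the stock and two variance swaps. His proof quotes the existence theorem for quadratic backward stochastic differential equations (BSDEs). We give a proof that solves no nonlinear equation. We cut the claim into $n$ equal slices and hedge each slice linearly, ignoring the cost of its impact on itself. The total error is $O(1/n)$. The proof uses only textbook Itô calculus and covers every integrable claim.

## 1. Introduction

### Known results

Çetin, Jarrow and Protter [5] proved approximate completeness for a supply-curve model without price impact. They used continuous strategies of finite variation, as did Bank and Baum [1] for a large trader. Roch [9] added a lasting price impact proportional to a random illiquidity process. Even continuous strategies of finite variation then incur a cost that is quadratic in the stock position. His main theorem [9, Theorem 3.4] says that options with Lipschitz payoff can still be approximately replicated.

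After localization and a change of variables, Roch's proof needs a solution of

$$dY=Z\cdot dB-\Lambda Z_1^2\,dt,\qquad Y_\tau=\xi. \tag{1}$$

Here $B$ is a three-dimensional Brownian motion, $\xi$ is bounded, and $\Lambda$ is a bounded process of arbitrary sign. This equation is the real difficulty. Since $\Lambda$ is random and only one coordinate of $Z$ is squared, the usual exponential substitution does not linearize it.

Roch obtains the solution from Briand and Hu [4], whose proof rests on Kobylanski's comparison and monotone stability theory [8]. I know of no other published proof of Roch's theorem, but other existence proofs for (1) can be inserted into his argument:

- Tevzadze [10] solves the equation for small terminal values by a contraction in $S^\infty\times\mathrm{BMO}$. He then splits $\xi$ into small pieces and solves one quadratic equation for each piece, under successive changes of measure justified by BMO theory.
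- Briand and Elie [3] use Lipschitz BSDEs, Malliavin calculus and BMO stability estimates.
- Barrieu and El Karoui [2] use a stability theory for quadratic semimartingales.

The simplest complete route known to me is Roch's reduction followed by Tevzadze's argument.

### What is new

Approximate replication does not require a solution of (1). It suffices to solve (1) up to a small drift, and Lemma 2 does this by an explicit recursion with $n$ steps.

The idea of splitting the terminal value is Tevzadze's. The new point is that each piece needs only a *linear* hedge, given by a conditional expectation, and that one $L^2$ inequality under the original measure controls all the pieces. Compared with Tevzadze's route, this removes:

- the small-data existence theorem and its fixed-point argument;
- all BMO theory, since every stochastic exponential here has a bounded integrand;
- any proof that a sequence of approximate solutions converges.

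No other theory replaces these. The reduction in Section 4 follows Roch, and the smoothing by moving averages follows [5]. Both are proved here in full.

Besides Itô's formula and isometry, we use three textbook facts of stochastic calculus [6]:

- Martingales of a Brownian filtration are stochastic integrals.
- The stochastic exponential of a Brownian integral with bounded integrand is a martingale.
- A solution of an SDE with coefficients of linear growth has second moments bounded on bounded time intervals.

Section 5 is not needed for the theorem. It shows that the recursion converges to the solution of (1), so Roch's description of the replication cost is also recovered.

## 2. The model and the theorem

All expectations are under the risk-neutral measure $\mathbb Q$. The filtration is the augmented filtration of a standard Brownian motion $B=(B_1,B_2,B_3)$. The correlated Brownian motions of the model are $W=AB$, where $A$ is invertible and upper triangular. The stock $S>0$, the illiquidity $M>0$ and the variance swaps $G^1,G^2$ are given by

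$$dS=\Sigma S\,dW_1,\qquad \Sigma^2=U+V,\qquad M=\varepsilon\,\Gamma(U),$$

$$dU=\gamma(U+\eta)\,dt+\Phi(U)\,dW_2,\qquad dV=\alpha(V+a)\,dt+\Theta(V)\,dW_3,$$

$$G^i_t=E\Big[\int_0^{T_i}\Sigma_s^2\,ds\,\Big|\,\mathcal F_t\Big]-K_i .$$

Here $\Gamma\in C^2$, $\alpha\ne\gamma$, and $T_1\neq T_2$ both exceed the horizon $T$. The functions $\Phi,\Theta$ are continuous with at most linear growth. This includes both of Roch's cases, Lipschitz functions and powers with exponent in $[0,\frac12]$.

As in [9], the model is nondegenerate:

$$\Sigma>0\text{ on }[0,T],\qquad \Phi(U)\Theta(V)\ne0\quad dt\otimes d\mathbb Q\text{-a.e.} \tag{N}$$

Roch uses this tacitly and in a stronger form. His proof takes the volatility matrix of $(S,G^1,G^2)$ to be invertible at all times, which means that $\Sigma\,\Phi(U)\Theta(V)$ never vanishes.

**Trading.** Put $P=(S,G^1,G^2)$ and let $\pi=(X,\chi_1,\chi_2)$ denote the holdings in these assets. Call $\pi$ *regular* if it is adapted, continuous and of finite variation, with $\pi_0=\pi_T=0$.

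For regular $\pi$, the quoted stock price in Roch's model is $S^0=S+2\lambda\int M\,dX$, where $\lambda\in[0,1]$. An order of size $\Delta$ costs $\Delta(S^0+M\Delta)$. Self-financing means that cash decreases by the limit of the sums of these costs along partitions with mesh tending to zero. Since $X$ has zero quadratic variation, this limit is $\int S^0dX$. Integrating by parts twice gives

$$-\int_0^TS^0\,dX=\int_0^TX\,dS+2\lambda\int_0^TMX\,dX=\int_0^TX\,dS-\lambda\int_0^TX^2\,dM .$$

The swaps trade by the same rule with constant illiquidity, so for them the last term is absent. The self-financing strategy with initial cash $y$ and regular holdings $\pi$ therefore ends with cash $y+I_T(\pi)$, where

$$I_t(\pi)=\int_0^t\pi\cdot dP-\lambda\int_0^tX^2\,dM. \tag{2}$$

We also use the notation $I(\pi)$ for any predictable $\pi$ for which these integrals exist.

A claim $H\in L^1$ *can be approximately replicated* if it is the $L^1$ limit of the terminal cash of a sequence of self-financing strategies [9, Definition 3.3].

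> **Theorem 1.** For every $H\in L^1(\mathcal F_T)$ there are constants $y_n$ and bounded regular strategies $\pi^n$ such that
> $$y_n+I_T(\pi^n)\longrightarrow H\quad\text{in }L^1 .$$
> Each gains process $I(\pi^n)$ is bounded, so each strategy is admissible. If $H$ is bounded, then $|y_n|\le\|H\|_\infty$.

**Roch's theorem** is the case

$$H=x\,h(\widetilde S^x_T),\qquad \widetilde S^x_T=S_T-2\lambda x\int_0^T\hat X\,dM,$$

where $x\in\mathbb R$, $h$ is Lipschitz, and $\hat X$ is the stock position in the frictionless hedge of $h(S_T)$.

The integrability of this $H$ is presupposed by Roch's definition, and the last step of his proof uses it. It is automatic if $h$ is bounded or if $\int_0^T\hat X\,dM\in L^1$. It has to be presupposed in general, because $\Gamma$ may grow arbitrarily fast. For a non-integrable $H$, the proof below still gives convergence in probability.

## 3. The slicing lemma

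Fix a stopping time $\tau\le T$. In this section all processes live on $[0,\tau]$, and

$$\|Z\|^2=E\int_0^\tau|Z_t|^2\,dt .$$

> **Lemma 2.** Let $\Lambda$ be predictable with $|\Lambda|\le L$, and let $\xi$ be $\mathcal F_\tau$-measurable with $|\xi|\le b$. Put $c=be^{4Lb}$. For every $n\ge1$ there are predictable processes $Y,Z,r$ such that
> $$dY=Z\cdot dB-\Lambda Z_1^2\,dt+r\,dt,\qquad Y_\tau=\xi,\qquad |Y|\le b,\qquad\|Z\|\le c, \tag{3}$$
> and $E\int_0^\tau|r|\,dt\le Lc(c+2)/n$.

**Proof.** *One linear hedge.* Let $\theta$ be a bounded predictable real process. Let $D$ be the stochastic exponential of $\int\theta\,dB_1$, and put

$$N_t=E[D_\tau\xi\mid\mathcal F_t]/D_t .$$

Then $|N|\le b$ and $N_\tau=\xi$. By martingale representation, $d(DN)=\kappa\cdot dB$ for some $\kappa$. Setting $v=\kappa/D-(N\theta,0,0)$, Itô's formula gives

$$dN=v\cdot dB-\theta v_1\,dt .$$

Itô's formula for $N^2$ then gives $\|v\|^2\le b^2+2b\|\theta\|\,\|v\|$, and hence

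$$\|v\|\le b\,(1+2\|\theta\|). \tag{4}$$

To justify taking expectations, first stop when $\int|v|^2dt$ reaches a given level, obtain (4) for the stopped integrand, and let the level tend to infinity.

*Adding $n$ slices.* Start from $Z^0=0$. Given $Z^k$ of finite norm, truncate $Z_1^k$ to a bounded process $z^k$ with $|z^k|\le|Z^k_1|$ and $\|Z_1^k-z^k\|\le1/n$. Let $(N^k,v^k)$ be the linear hedge for $\theta=2\Lambda z^k$, and set

$$Z^{k+1}=Z^k+v^k/n .$$

Write $\rho_k=1+4L\|Z^k\|$. By (4), $\|v^k\|\le b\rho_k$, so $\rho_{k+1}\le(1+4Lb/n)\rho_k$. Since $\rho_0=1$, we get $\rho_k\le e^{4Lb}$ and $\|v^k\|\le c$ for all $k<n$.

Now take

$$Y=\frac1n\sum_{k<n}N^k,\qquad Z=Z^n=\frac1n\sum_{k<n}v^k .$$

Then (3) holds with

$$r=\Lambda Z_1^2-\frac2n\sum_{k<n}\Lambda z^kv_1^k=\Lambda\sum_{k<n}\Big[\frac2n\,(Z_1^k-z^k)\,v_1^k+\frac{(v_1^k)^2}{n^2}\Big].$$

The second equality comes from telescoping $(Z_1^{k+1})^2-(Z_1^k)^2$. By Cauchy–Schwarz, each of the $n$ brackets has $L^1(dt\otimes d\mathbb Q)$ norm at most $(2c+c^2)/n^2$. ∎

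## 4. Proof of Theorem 1

**Step 1: the coefficients.** Put $g_\beta(s)=\int_0^se^{\beta u}du$. By the second-moment bound, $e^{-\gamma t}(U_t+\eta)$ and $e^{-\alpha t}(V_t+a)$ are martingales. Hence $G^i_t$ differs from

$$g_\gamma(T_i-t)(U_t+\eta)+g_\alpha(T_i-t)(V_t+a)$$

by a continuous process of finite variation. Since $G^i$ is a martingale,

$$dG^i=g_\gamma(T_i-t)\,\Phi(U)\,dW_2+g_\alpha(T_i-t)\,\Theta(V)\,dW_3 .$$

For $t\le T$, the $2\times2$ matrix with rows $\big(g_\gamma(T_i-t),\,g_\alpha(T_i-t)\big)$ is invertible. Otherwise a nontrivial combination of $g_\gamma$ and $g_\alpha$ would vanish at the three points $0$, $T_1-t$ and $T_2-t$. By Rolle's theorem, a nontrivial combination of $e^{\gamma s}$ and $e^{\alpha s}$ would then vanish twice, which is impossible for $\alpha\neq\gamma$.

We can therefore write

$$dP=\psi\,dB,\qquad dM=\mu\,dt+\nu\cdot dB$$

with $\psi,\mu,\nu$ continuous and adapted. By (N), $\psi$ is invertible almost everywhere and $\psi_{11}=A_{11}\Sigma S$ never vanishes. Since $W_2$ and $W_3$ do not involve $B_1$, we have $\psi_{21}=\psi_{31}=\nu_1=0$. Formula (2) becomes

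$$I_T(\pi)=\int_0^T(\psi^\top\pi-\lambda X^2\nu)\cdot dB-\int_0^T\lambda\mu X^2\,dt. \tag{5}$$

Fix $\delta>0$. We make four approximations, each with $L^1$ error less than $\delta$.

**Step 2: localize and slice.** Put $\Lambda=\lambda\mu/\psi_{11}^2$ and

$$R_t=\max_{s\le t}\big(|\Lambda_s|+|\psi_s|+|\mu_s|+|\nu_s|+|P_s|+|M_s|\big).$$

This process is finite, continuous and nondecreasing. For $L>R_0$ let

$$\tau=T\wedge\inf\{t:R_t\ge L\},\qquad \xi=H\,\mathbf 1_{\{|H|\le L,\ \tau=T\}} .$$

Then $\xi$ is bounded and $\mathcal F_\tau$-measurable, and $|\Lambda|\le L$ on $[0,\tau]$. By dominated convergence we can fix $L$ with $E|H-\xi|<\delta$.

Apply Lemma 2 with $b=\|\xi\|_\infty$ and $n$ large. It gives a constant $y=Y_0$ with $|y|\le\|\xi\|_\infty$ and a process $Z$ with $\|Z\|<\infty$ such that

$$E|y+J(Z)-\xi|<\delta,\qquad\text{where}\quad J(Z)=\int_0^\tau Z\cdot dB-\int_0^\tau\Lambda Z_1^2\,dt .$$

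**Step 3: pass to bounded holdings.** Where $t\le\tau$ and $\psi$ is invertible, set

$$X=Z_1/\psi_{11},\qquad\pi=(\psi^\top)^{-1}(Z+\lambda X^2\nu).$$

Elsewhere set $X=0$ and $\pi=0$. The first coordinate of $\psi^\top\pi=Z+\lambda X^2\nu$ reads $\psi_{11}\pi_1=Z_1$, so the stock holding $\pi_1$ is indeed $X$.

Let $\bar\pi=\pi\mathbf 1_{\{|\pi|\le m\}}$. By (5),

$$I_T(\bar\pi)=J\big(Z\mathbf 1_{\{|\pi|\le m\}}\big).$$

By the Itô isometry and dominated convergence, this tends to $J(Z)$ in $L^1$ as $m\to\infty$. Fix $m$ with $E|I_T(\bar\pi)-J(Z)|<\delta$.

**Step 4: smooth.** For $j\ge1$ put

$$\pi^j_t=\min\big\{1,\ (L+1-R_t)^+,\ j(T-t)\big\}\cdot j\int_{(t-1/j)^+}^t\bar\pi_s\,ds .$$

The first factor is continuous, nonincreasing and $[0,1]$-valued, and vanishes at $T$. The second is bounded by $m$, is $2mj$-Lipschitz in $t$, and vanishes at $0$. So $\pi^j$ is regular, $|\pi^j|\le m$, and its total variation is bounded by a constant depending on $j$.

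Since $\bar\pi=0$ where $R>L$, Lebesgue's differentiation theorem gives $\pi^j\to\bar\pi$ almost everywhere. All these processes vanish once $R$ reaches $L+1$, and until then the coefficients in (5) are bounded. The Itô isometry and bounded convergence therefore give $I_T(\pi^j)\to I_T(\bar\pi)$ in $L^2$. For large $j$,

$$E\,|y+I_T(\pi^j)-H|<4\delta .$$

Finally, integration by parts gives

$$I_t(\pi^j)=\pi^j_t\cdot P_t-\lambda(X^j_t)^2M_t-\int_0^tP\cdot d\pi^j+\lambda\int_0^tM\,d\big((X^j)^2\big).$$

This is bounded, because $\pi^j$ has bounded total variation and $|P|,|M|\le L+1$ until trading stops. Letting $\delta\to0$ completes the proof. ∎

## 5. Complement: the slices converge to Roch's hedge

Roch defines the replication cost of the localized claim through the bounded solution of (1). We now show that slicing produces the same cost and the same hedge in the limit. Existence and uniqueness for (1) are known [8, 10], but we do not use them. The test function below is in the spirit of Kendall's convex separating functions for manifold-valued martingales [7].

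> **Proposition 3.** In the setting of Lemma 2, equation (1) has exactly one solution $(Y^*,Z^*)$ with $Y^*$ bounded and $\|Z^*\|<\infty$. The processes $(Y^{(n)},Z^{(n)})$ built from $n$ slices satisfy
> $$E\sup_{t\le\tau}|Y^{(n)}_t-Y^*_t|+\|Z^{(n)}-Z^*\|\longrightarrow0 .$$

**Proof.** We may assume $L>0$. Let $(Y,Z,r)$ and $(Y',Z',r')$ both satisfy (3). Put

$$\zeta=Y-Y',\qquad u=Z-Z',\qquad\delta=E\int_0^\tau(|r|+|r'|)\,dt,$$

and suppose $\delta\le1$. Below, $C$ denotes constants depending only on $L,b,c$.

Let $\varphi(y)=e^{7L(y+b)}$ and $q=\varphi'(Y)$. Then $7L\le q\le7Le^{14Lb}$ and $\varphi''(Y)=7Lq$. For an even integer $p\geq 4$, apply Itô's formula to $\Psi=\zeta^pe^{\varphi(Y)}$. Use $|\zeta|\le2b$ and $|Z_1^2-Z_1'^2|\le|u|(2|Z|+|u|)$, and write $s=p|u|$ and $w=|\zeta||Z|$. Apart from the terms containing $r$ and $r'$, the drift of $\Psi$ is at least

$$\tfrac12\,\zeta^{p-2}e^{\varphi(Y)}\Big[\Big(1-\frac{1+4Lb}{p}\Big)s^2-2(q+2L)\,sw+(q^2+5Lq)\,w^2\Big].$$

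We have $q^2+5Lq-(q+2L)^2=Lq-4L^2\ge3L^2$, and $q$ is bounded. Minimizing over $s$ therefore shows that the bracket is at least $2L^2w^2$ once $p=p(L,b)$ is large enough. Fix such a $p$.

The omitted drift terms are at most $C(|r|+|r'|)$ in absolute value. The stochastic integral in $d\Psi$ is a square-integrable martingale, and $\Psi_\tau=0$. Taking expectations gives

$$\zeta_0^p+L^2\,E\int_0^\tau\zeta^p|Z|^2\,dt\le C\delta .$$

By symmetry, the same holds with $Z'$ in place of $Z$. Hölder's inequality and $\|Z\|,\|Z'\|\le c$ now give $\|\zeta Z\|+\|\zeta Z'\|\le C\delta^{1/p}$. Itô's formula for $\zeta^2$ gives

$$\|u\|^2\le2L\|u\|\big(\|\zeta Z\|+\|\zeta Z'\|\big)+4b\delta .$$

Therefore

$$|Y_0-Y_0'|+\|Z-Z'\|\le C\delta^{1/p}. \tag{6}$$

By (6) and Lemma 2, the sequence $(Y_0^{(n)},Z^{(n)})$ is Cauchy. Call its limit $(y,Z^*)$ and define

$$Y^*_t=y+\int_0^tZ^*\cdot dB-\int_0^t\Lambda(Z_1^*)^2\,ds .$$

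By (3), Doob's inequality and Cauchy–Schwarz, $E\sup_{t\le\tau}|Y^{(n)}_t-Y^*_t|\to0$. Thus $|Y^*|\le b$ and $Y^*_\tau=\xi$, so $(Y^*,Z^*)$ solves (1).

The proof of (6) used $b$ and $c$ only as upper bounds. Enlarging them and taking $\delta=0$ gives uniqueness. ∎
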